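# Leaders, Committees and Optimal Procurement under Attack

Claude

*Autonomous unpublished manuscript*

## Abstract

A blockchain that outsources a costly proof must buy enough redundancy to survive an attack, without paying more than a failure would cost. Bahrani, Neuder and Weinberg (2026) find the optimal mechanism for this problem in part of the parameter range. They show that a mechanism with a designated leader is always within the cost of one proof of the optimum, and they leave the remaining range open. We solve the problem to any precision for all parameters, and we determine its limit in large markets. First, for every $\varepsilon>0$, some mechanism within $\varepsilon$ of the optimum uses only $O(1/\sqrt{\varepsilon})$ different delivery probabilities. This yields a polynomial-time additive approximation scheme. Second, in large markets, either a designated mechanism is exactly optimal or a symmetric committee is asymptotically optimal. Third, the switch between the two occurs when the corrupted fraction of the market is of order $1/\sqrt{\ln C}$, where $C$ is the cost of a failure. Lastly, we show that in a small market both types of mechanism can be strictly suboptimal.

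## 1 Introduction

Some tasks are expensive to perform and cheap to verify. A leading example is the validity proof of a block, which a blockchain may buy from anonymous provers. The provers cannot forge a proof, but they can fail to deliver one. An attacker who controls many of them can therefore halt the chain. The attacker can also inflate the bill by delivering proofs that nobody needs.

Bahrani, Neuder and Weinberg (2026), henceforth BNW, turn this into a design problem. The protocol asks each prover to deliver with some probability and sets payments that make this an equilibrium. It is then judged by its expected cost under the worst attack. Their model is related to work on games with both selfish and malicious players (Moscibroda et al., 2006; Babaioff et al., 2007) and on decentralized procurement (Garimidi et al., 2026).

BNW single out two types of mechanism. In a *designated* mechanism, a leader always delivers and a committee of backups randomizes. In a *symmetric* mechanism, there is only the committee. Against a weakened adversary, one of the two types is optimal. If it is the designated one, it is also optimal against the full adversary. If it is the symmetric one, the required payments may not exist. BNW leave the optimal mechanism in these regimes as an open problem, and they prove that a designated mechanism is always within an additive $1$ of it. To our knowledge, this is the best guarantee so far.

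Three questions arise. How complicated must a good mechanism be, and can it be computed? When does the protocol need a leader? Are the two types of mechanism enough?

We obtain the following results. First, we replace the additive $1$ by an arbitrary $\varepsilon$, for all parameters. It suffices to split the provers into $O(1/\sqrt\varepsilon)$ groups and to pay according to the number of deliveries from each group. Second, we characterize the optimum in large markets, where the two types are asymptotically enough. Third, we locate the boundary between the two types up to a constant factor, and we show that the additive $1$ is tight for designated mechanisms. Finally, we give a market with five provers in which neither type is optimal. We do not obtain a closed form for the exact optimum in every finite market.

The paper is organized as follows. Section 2 presents the model. Section 3 derives the first three results. Section 4 treats the five-prover market. Section 5 discusses what remains open, and Section 6 concludes. All proofs are in the Appendix.

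## 2 Model

We use the model of BNW. There is a set $N=\{1,\dots,n\}$ of provers, each of whom can deliver a proof at cost $1$. A delivery profile is $d\in\{0,1\}^n$, and $d_S$ is its restriction to $S\subseteq N$. If no proof is delivered, the protocol suffers a penalty $C>1$.

A *mechanism* consists of a profile $s\in[0,1]^n$ and payments $p_i(d)\ge0$. Prover $i$ is asked to deliver with probability $s_i$, independently of the others, and has payoff $p_i(d)-d_i$. The mechanism must be *incentive compatible*: $s$ must be a Nash equilibrium. We label the provers so that $s_1\ge\dots\ge s_n$.

Let $P(d)=\sum_ip_i(d)$ be the total payment. The cost to the protocol is
$$K(d)=P(d)+C\cdot\mathbf 1\{d=0\}.$$

There are $h$ honest provers, where $1\le h<n$. An adversary who knows the mechanism picks a set $A$ of $a=n-h$ provers and fixes their deliveries $d_A$. The others follow $s$. The *loss* of the mechanism is
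$$\max_{A,\,d_A}\ \mathbb E\big[K(d_A,d_{N\setminus A})\big].$$
A corrupted prover can imitate an honest one, so attacks with fewer than $a$ provers cost no more. We write $\mathrm{OPT}$ for the infimum of the loss over all mechanisms.

## 3 Analysis of Optimal Mechanisms

We first reduce the incentive constraints to a condition on total payments and record the facts we need about leaders. We then treat arbitrary markets and large markets.

### 3.1 Implementable Payments

The loss depends on the payments only through $P$. The first result says which total payments can support a given profile.

**Proposition 1.** *Fix a profile $s$ and a function $P\ge0$. Incentive compatible payments with $\sum_ip_i\le P$ exist if and only if*
$$\mathbb E\big[P(d)\,\mathbf 1\{d_S\ne0\}\big]\ \ge\ \sum_{i\in S}s_i\qquad\text{for all }S\subseteq N.\tag{1}$$
*Suppose the provers are split into groups, $s$ is constant on each group, and $P$ depends only on the number of deliveries from each group. Then it suffices to check (1) for unions of groups.*

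We may therefore describe a mechanism by a pair $(s,P)$ that satisfies (1) and has $P(0)=0$. The adversary can always do nothing, or silence the $a$ most active provers. Hence a loss of at most $L$ implies
$$\sum_i s_i+C\prod_i(1-s_i)\le L\tag{2}$$
and
$$C\prod_{i>a}(1-s_i)\le L.\tag{3}$$

### 3.2 Designated Mechanisms

The *designated mechanism* with parameters $k\in\{1,\dots,h\}$ and $\sigma\in[0,1]$ is defined as follows. Prover $1$ delivers with probability $1$, the next $a-1+k$ provers deliver with probability $\sigma$, and the rest never deliver. The total payment is $P(d)=\big(1+(a-1+k)\sigma\big)\,d_1$. Let $\mathrm{DES}$ be the smallest loss of a designated mechanism.

The next proposition is essentially due to BNW. We include a proof because we need this exact form.

**Proposition 2.**

*(i) The designated mechanism satisfies (1), and its loss is $\max\{1+(a-1+k)\sigma,\ C(1-\sigma)^k\}$. In particular, $\mathrm{DES}<C$.*

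*(ii) If a profile satisfies (3) and $1+\sum_{i\ge2}s_i\le L$, then $\mathrm{DES}\le L$. In particular, every mechanism with $s_1=1$ has loss at least $\mathrm{DES}$.*

The leader serves as an alarm. If she is silent, an attack is under way and the protocol can safely pay nothing. The alarm costs about one proof. Without it, the protocol has to infer an attack from the other deliveries.

### 3.3 Near-Optimal Mechanisms for All Parameters

Call a mechanism a *$g$-group mechanism* if the provers can be split into at most $g$ groups such that $s$ is constant on each group and $P$ depends only on the number of deliveries from each group. Our first main result is the following.

**Proposition 3.** *For all $n$, $h$, $C$ and $\varepsilon\in(0,1)$, there is a mechanism with loss at most $\mathrm{OPT}+\varepsilon$ that is either designated or a $g$-group mechanism with $g\le41/\sqrt\varepsilon$. For rational $C$, such a mechanism can be computed in time $(n/\varepsilon)^{O(1/\sqrt\varepsilon)}$ times a polynomial in the encoding length of $C$.*

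The number of groups does not depend on $n$, $h$ or $C$, although $\mathrm{OPT}$ can be arbitrarily large.

The proof has two ingredients. The first is that provers can be pooled. If we give a group a common probability whose *odds* equal the group's mean odds, the old mechanism can be simulated without helping the adversary. The only price is a rise in expected deliveries, which is roughly the sum of squared deviations within the group. The second ingredient is that any profile that beats $\mathrm{DES}$ has bounded total dispersion. A bounded number of groups therefore suffices. Rounding mixed strategies to a few values is familiar from anonymous games (Daskalakis and Papadimitriou, 2015). Here, however, the rounding must also withstand an adversary who can force very unlikely outcomes.

### 3.4 Large Markets

We now fix $C$ and let $n\to\infty$ with $h/n\to\tau\in(0,1)$. Let $Z_x$ denote a Poisson random variable with mean $x$. Define $\mathcal D=\mathcal D(\tau,C)\in(1,C)$ as the solution to
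$$\mathcal D=Ce^{-\tau(\mathcal D-1)}.$$
Define $\mathcal S=\mathcal S(\tau,C)$ as the infimum of all $L$ for which there are $x\ge0$ and $f:\{0,1,\dots\}\to[0,\infty)$, with $f(0)=0$, such that
$$\mathbb E f(Z_x)\ge x,\tag{4}$$
$$\mathbb E f(j+Z_{\tau x})+Ce^{-\tau x}\,\mathbf 1\{j=0\}\le L\qquad\text{for all }j\ge0.\tag{5}$$

Here $x$ is the expected number of deliveries, and $f(t)$ is a prize shared equally when $t$ proofs arrive. Condition (4) is incentive compatibility. Condition (5) bounds the cost when the adversary delivers $j$ proofs. For fixed $x$, this is a linear program.

**Proposition 4.** *Let $n\to\infty$ with $h/n\to\tau\in(0,1)$.*

*(i) $\mathrm{DES}\to\mathcal D$ and $\mathrm{OPT}\to\min\{\mathcal D,\mathcal S\}$. The value $\mathcal S$ is approached by symmetric mechanisms in which all $n$ provers are on the committee.*

*(ii) If $\mathcal D<\mathcal S$, then $\mathrm{OPT}=\mathrm{DES}$ for all sufficiently large $n$.*

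Intuitively, a few unusually active provers act as a partial alarm. The cost of such an alarm is linear in their total probability, and its benefit is at most linear. The protocol therefore buys either the whole alarm or none of it.

### 3.5 When Is a Leader Needed?

It remains to compare $\mathcal D$ and $\mathcal S$. Let $x_0$ be the solution to $x_0=Ce^{-\tau x_0}$. This is the loss of an ideal symmetric mechanism that pays exactly for the proofs it requests and pays nothing when the adversary withholds its proofs.

**Proposition 5.** *Let $\eta=\exp\big(-x_0(1-\sqrt\tau)^2/2\big)$. Then*
$$x_0\le\mathcal S\le\frac{x_0}{1-\eta}\qquad\text{and}\qquad x_0+1-\frac1{\tau x_0}\le\mathcal D\le x_0+1.$$
*The upper bound on $\mathcal S$ is achieved by a fixed prize that is paid only if the number of proofs reaches a quorum.*

For fixed $\tau$ and $C\to\infty$, we have $\tau x_0\sim\ln C$. The quorum rule is then within $C^{-\Omega(1)}$ of optimal, while $\mathcal D-\mathcal S\to1$. Thus the additive guarantee of BNW is tight for designated mechanisms.

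When the adversary is small, the comparison is reversed.

**Proposition 6.** *There is a constant $C_0$ such that the following holds for all $C\ge C_0$ and $\tau\in[1/2,1)$.*

*(i) If $(1-\tau)^2\ln C\le0.4$, then $\mathcal D<\mathcal S$.*

*(ii) If $(1-\tau)^2\ln C\ge50$, then $\mathcal S<\mathcal D$.*

The threshold has a statistical meaning. About $\ln C$ proofs are expected, and an attack removes a fraction $1-\tau$ of them. A leader is worth her cost when this drop is small compared with the natural fluctuation $\sqrt{\ln C}$.

## 4 Asymmetric Optima

In view of Proposition 4, one might expect the better of the two types to be optimal in every market. This is false. We call a mechanism symmetric if all its positive probabilities are equal, whatever its payments.

**Proposition 7.** *Let $n=5$, $h=1$ and $C=64/15$. There is a mechanism with profile $(\frac12,\frac12,\frac12,\frac12,\frac25)$ and loss $64/25$. Every symmetric mechanism and every mechanism with $s_1=1$ has a strictly larger loss.*

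The mechanism pays according to parity. Table 1 gives its cost $K(d)$. The total payment equals $K(d)$ whenever $d\ne0$.

| | $d_1+\dots+d_4$ even | $d_1+\dots+d_4$ odd |
|---|---|---|
| $d_5=0$ | $64/15$ | $64/75$ |
| $d_5=1$ | $0$ | $128/25$ |

*Table 1: The cost $K(d)$ in Proposition 7.*

A single honest fair coin makes the parity unpredictable. The entries are chosen so that every attack costs the same, including the attacks in which prover $5$ is the honest one.

## 5 Discussions

### 5.1 Exact Optimality

Propositions 3 and 4 answer the question of BNW up to an arbitrarily small error, and exactly in large markets with $\mathcal D<\mathcal S$. When $\mathcal S<\mathcal D$, we prove only that symmetric mechanisms are asymptotically optimal. Proposition 7 shows that an exact description for all finite markets would need further types of mechanism.

### 5.2 Running Time and Constants

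The algorithm in Proposition 3 is polynomial for each fixed $\varepsilon$. We do not know whether the dependence on $1/\varepsilon$ can be made polynomial as well. The constants in Proposition 6 are not optimized.

### 5.3 Deposits

We have assumed non-negative payments, as in the main model of BNW. They also study provers who post a deposit that can be seized. Our results do not cover this extension.

## 6 Conclusion

Procurement under attack can be solved to any precision with a bounded number of roles for the provers. In large markets, the design problem comes down to whether to appoint a leader. A protocol should do so when the adversary is small enough to hide in the natural fluctuation of deliveries. Against a large adversary, a quorum rule detects the attack almost for free. Natural next steps are to allow for deposits and for provers with different costs.

## A Preliminaries

The first lemma is a form of Bernoulli's inequality. For equal probabilities, the monotonicity behind part (ii) appears in Gersbach et al. (2023, Proposition 4).

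**Lemma A.1.** *For $S\subseteq N$, let $m_S=\sum_{i\in S}s_i$ and $z_S=\prod_{i\in S}(1-s_i)$.*

*(i) $1-z_S\ge m_S/(1+m_S)\ge\frac12\min\{1,m_S\}$.*

*(ii) If $m_N\le L(1-z_N)$, then $m_S\le L(1-z_S)$ for all $S$.*

**Proof.** We have $z_S\le\prod_{i\in S}(1+s_i)^{-1}\le(1+m_S)^{-1}$, which gives (i).

For (ii), let $m_S>0$. By (i), the ratio $R=m_S/(1-z_S)$ is at most $1+m_S$, so $Rz_S\le1$. Adding prover $i$ to $S$ raises the numerator by $s_i$ and the denominator by $s_iz_S$. Hence the ratio does not decrease as $S$ grows. ∎

The second lemma describes pooling. Comparisons with the binomial distribution of the same mean odds appear in Boland et al. (2002).

**Lemma A.2.** *Let $G$ be a group of $k$ provers with $s_i<1$. Let $\bar o$ be the mean of the odds $s_i/(1-s_i)$, and let $\sigma_G=\bar o/(1+\bar o)$.*

*(i) The probability of exactly $t$ deliveries in $G$, divided by the probability of none, is at most $\binom kt\bar o^{\,t}$.*

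*(ii) $(1-\sigma_G)^k\le\prod_{i\in G}(1-s_i)$.*

*(iii) For every $c\in[0,1]$,*
$$0\le k\sigma_G-\sum_{i\in G}s_i\le\sum_{i\in G}\frac{(s_i-c)^2}{1-s_i}.$$

**Proof.** The ratio in (i) is the $t$-th elementary symmetric polynomial of the odds, so (i) is Maclaurin's inequality. Summing (i) over $t$ gives (ii).

The first inequality in (iii) holds because $o/(1+o)$ is concave. For the second, use the identity
$$s+\frac{(s-c)^2}{1-s}=c^2+(1-c)^2\frac{s}{1-s}.$$
The right-hand side is affine in the odds. Its sum over $G$ is therefore $k$ times its value at $s=\sigma_G$, which is at least $k\sigma_G$. ∎

**Lemma A.3.** *Let $\alpha<\beta$, and let $M\ge1$ be an integer. There are $M+1$ points in $[\alpha,\beta]$, including both endpoints, such that every $\rho\in[\alpha,\beta]$ is within $\frac\pi M\sqrt{(\rho-\alpha)(\beta-\rho)}$ of one of them.*

**Proof.** Write $\rho=\alpha+(\beta-\alpha)\sin^2\theta$ with $\theta\in[0,\pi/2]$. Take the points whose angles are multiples of $\pi/(2M)$. Let $\theta^*$ be the nearest such angle, and let $e=|\theta-\theta^*|$. Then $e\le\pi/(4M)$ and $e\le\min\{\theta,\pi/2-\theta\}\le\sin2\theta$. Hence
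$$|\sin^2\theta-\sin^2\theta^*|=\sin(e)\sin(\theta+\theta^*)\le e(\sin2\theta+e)\le\frac\pi M\sin\theta\cos\theta .$$
Multiplying by $\beta-\alpha$ gives the claim. ∎

## B Proofs

**Proof of Proposition 1.** If $s_i>0$, incentive compatibility and non-negative payments give $\mathbb E[p_i\mid d_i=1]\ge1$. Thus $\mathbb E[p_id_i]\ge s_i$ for every $i$. Summing over $S$ gives (1).

Conversely, let $\mu$ be the law of $d$. Consider a transportation problem in which outcome $d$ has supply $\mu(d)P(d)$, prover $i$ has demand $s_i$, and $d$ can ship to $i$ only if $d_i=1$. By the supply–demand theorem (Gale, 1957), all demands can be met exactly if every set of provers demands no more than the supply adjacent to it. This is condition (1).

Let $p_i(d)$ be the shipment from $d$ to $i$ divided by $\mu(d)$, and let $p_i(d)=0$ if $\mu(d)=0$. A prover who does not deliver receives nothing. A prover with $s_i>0$ who delivers receives $1$ in expectation, and a prover with $s_i=0$ is never paid. So $s$ is an equilibrium.

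For the last statement, solve the transportation problem with groups as demand nodes. Average the solution over permutations within groups, and split each group's payment equally among its deliverers. ∎

**Proof of Proposition 2.** (i) Condition (1) is immediate for sets that contain the leader. For other sets it follows from Lemma A.1(i). If the leader delivers, the cost is $1+(a-1+k)\sigma$. If she is silenced, nothing is paid and at least $k$ backups are honest, so the worst expected cost is $C(1-\sigma)^k$. A small $\sigma>0$ gives a loss below $C$.

(ii) Let $\sigma=s_{a+1}$. If $\sigma=0$, then $L\ge C>\mathrm{DES}$. If $\sigma=1$, then $L\ge a+1\ge\mathrm{DES}$. Otherwise, put
$$\varphi(y)=1-e^{-y},\qquad y=-\ln(1-\sigma),\qquad Y=-\sum_{i>a}\ln(1-s_i).$$
Write $Y=ky+\xi$ with an integer $k\ge1$ and $0\le\xi<y$. Then $k\le h$, and $k+1\le h$ if $\xi>0$.

Each term of $Y$ lies in $[0,y]$ and $\varphi$ is concave, so $\sum_{i>a}s_i\ge k\varphi(y)+\varphi(\xi)$. Hence
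$$L\ \ge\ 1+(a-1+k)\,\varphi\Big(\frac{Y-\xi}{k}\Big)+\varphi(\xi).$$
For fixed $Y$, the right-hand side is concave in $\xi$ on $[0,Y/(k+1)]$. It follows that $L\ge1+(a-1+k')\varphi(Y/k')$ for $k'=k$, or for $k'=k+1$ if $\xi>0$. Since $Ce^{-Y}\le L$ by (3), the designated mechanism with parameters $k'$ and $\varphi(Y/k')$ has loss at most $L$.

The last statement follows from (2) and (3). ∎

**Proof of Proposition 3.** Put $M=\lceil19/\sqrt\varepsilon\,\rceil$, $\delta=89/M^2$ and $\gamma=1/\lceil4n/\varepsilon\rceil$. Then $b:=2(\delta+n\gamma)<\varepsilon$.

Take any mechanism $(s,P)$, with loss $L$. If $L\ge\mathrm{DES}$ or $s_1\ge1-\gamma$, then $\mathrm{DES}\le L+\gamma$ by Proposition 2(ii). So assume that $L<\mathrm{DES}<C$ and $s_1<1-\gamma$. We construct a $(2M+1)$-group mechanism with loss at most $L+b$, all of whose probabilities are multiples of $\gamma$.

**Step 1: The profile has bounded dispersion.** By (3), $\sigma:=s_{a+1}>0$. Define
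$$\psi_i=s_i-\sigma\quad(i\le a),\qquad\psi_i=s_i-\sigma\,\frac{\ln(1-s_i)}{\ln(1-\sigma)}\quad(i>a).$$
Let $y$ and $Y$ be as in the previous proof, and let $k=\lceil Y/y\rceil\le h$. Then $C(1-\sigma)^k\le L$. Since $L<\mathrm{DES}$, Proposition 2(i) forces
$$L<1+(a-1+k)\sigma\le1+a\sigma+\sigma Y/y.$$
Together with $\sum_is_i\le L$, this gives $\sum_i\psi_i<1$. Also $\psi_i\le s_i$ for every $i$.

Put $\rho_i=\sqrt{1-s_i}$ and $r=\sqrt{1-\sigma}$. For $i\le a$, we have $\rho_i\in(0,r]$ and
$$\psi_i=r^2-\rho_i^2\ge\rho_i(r-\rho_i).$$
For $i>a$, we have $\rho_i\in[r,1]$, and $\psi_i$ is the value at $\rho_i$ of the function $1-\rho^2-\sigma\ln\rho/\ln r$. This function vanishes at $r$ and at $1$, and its second derivative is at most $-2$. Hence
$$\psi_i\ge(\rho_i-r)(1-\rho_i).$$

**Step 2: The groups.** Apply Lemma A.3 to $[0,r]$ and to $[r,1]$. This gives $2M+1$ points. Assign each prover to a point $\rho^*$ nearest to $\rho_i$, and let the groups be the provers assigned to the same point.

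By Step 1, $(\rho_i-\rho^*)^2\le\pi^2\psi_i/M^2$. Also $\rho^*\le2\rho_i$, because $0$ is one of the points. With $c=1-(\rho^*)^2$, we obtain
$$\frac{(s_i-c)^2}{1-s_i}=\frac{(\rho_i+\rho^*)^2(\rho_i-\rho^*)^2}{\rho_i^2}\le\frac{9\pi^2}{M^2}\psi_i\le\delta\psi_i .$$

Let $s^\circ$ give each member of a group $G$ the probability $\sigma_G$ from Lemma A.2. Let $s'_i$ be the smallest positive multiple of $\gamma$ that is at least $s_i^\circ$. Then $0<s_i'<1$.

For a union of groups $S$, put
$$m_S'=\min\Big\{1,\sum_{i\in S}s_i'\Big\},\qquad\Delta_S=\sum_{i\in S}(s_i'-s_i^\circ)\le n\gamma.$$
Lemma A.2(iii) and Step 1 give
$$\sum_{i\in S}s_i'\ \le\ \sum_{i\in S}s_i+\delta m_S'+\Delta_S .\tag{6}$$

**Step 3: The new payments and their loss.** Let $\mu$ and $\nu$ be the laws of $d$ under $s$ and $s'$. For a function of $d$, a bar denotes its average over all permutations within groups. Put $\lambda=\nu(0)/\mu(0)$.

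The odds under $s'$ are at least the mean odds in each group. By Lemma A.2(i), it follows that $\lambda\bar\mu(d)\le\nu(d)$ for every $d$, with equality at $d=0$. Summing over $d$ gives $\lambda\le1$. Define $P'(0)=0$ and
$$P'(d)=\frac{\lambda\,\overline{\mu P}(d)+L\big(\nu(d)-\lambda\bar\mu(d)\big)}{\nu(d)}+b\qquad(d\ne0).$$
This is non-negative and depends only on the number of deliveries from each group.

Let $K'$ be the new cost, and let $v=\mu\cdot(L-K)$. For every $d$, including $d=0$,
$$\nu(d)\big(L+b-K'(d)\big)\ \ge\ \lambda\,\bar v(d).$$
The old mechanism has loss $L$. Therefore the sum of $v$ over any face of the cube obtained by fixing $a$ coordinates is non-negative. Permutations map such faces to such faces, so the same holds for $\bar v$. Every face has positive probability under $\nu$. Hence the new loss is at most $L+b$.

**Step 4: Incentive compatibility.** Let $S$ be a union of groups. Let $\mu_S$ and $\nu_S$ be the probabilities of $d_S\ne0$ under $s$ and $s'$. This event is invariant under permutations within groups. By (1) for the old mechanism,
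$$\sum_{d:\,d_S\ne0}\nu(d)P'(d)\ \ge\ \lambda\sum_{i\in S}s_i+(1-\lambda)L\mu_S+L(\nu_S-\mu_S)+b\nu_S .\tag{7}$$
We bound the last three terms.

- By (2) and $L<C$, we have $\sum_is_i\le L(1-\mu(0))$. So $L\mu_S\ge\sum_{i\in S}s_i$ by Lemma A.1(ii).
- By Lemma A.2(ii),
$$\nu_S-\mu_S\ge\prod_{i\in S}(1-s_i^\circ)-\prod_{i\in S}(1-s_i')\ge\Delta_S(1-m_S').$$
Moreover $L\ge1$, by (2) and the inequality $\prod_i(1-s_i)\ge1-\sum_is_i$.
- By Lemma A.1(i), $b\nu_S\ge(\delta+n\gamma)m_S'\ge(\delta+\Delta_S)m_S'$.

Thus (7) is at least $\sum_{i\in S}s_i+\Delta_S+\delta m_S'$. By (6), this is at least $\sum_{i\in S}s_i'$. Proposition 1 now provides incentive compatible payments.

Since $b<\varepsilon$ and $L$ can be taken arbitrarily close to $\mathrm{OPT}$, the first claim follows. Note that $2M+1\le41/\sqrt\varepsilon$.

**Step 5: The algorithm.** Enumerate the sizes of at most $2M+1$ groups and their probabilities, which are multiples of $\gamma$. There are $(n/\varepsilon)^{O(M)}$ choices.

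For each choice, minimizing the loss is a linear program of size $n^{O(M)}$. Its variables are the loss and one total payment for each vector of group counts. An attack is described by the number of corrupted provers and the number of corrupted deliveries in each group, which gives one constraint for each such description. There is one further constraint (1) for each union of groups. The individual payments are recovered from a flow computation of the same size.

Also enumerate the designated mechanisms in which $\sigma$ is a multiple of $\gamma$. Rounding $\sigma$ up raises the loss by at most $n\gamma$, and $\gamma+n\gamma\le b$. Return the best mechanism found. ∎

**Proof of Proposition 4.** We use the fact that a sum of independent Bernoulli variables converges in total variation to $Z_x$ if its mean tends to $x$ and its largest probability tends to $0$.

**Step 1: Upper bounds.** The designated mechanism with $k=h$ and $\sigma=(\mathcal D-1)/n$ has loss tending to $\mathcal D$. Conversely, consider a designated mechanism with total payment $1+m$, where $m$ is bounded. Then $\sigma\le m/a\to0$ and $k\sigma\le mh/(n-1)$. Its loss is therefore at least $\max\{1+m,Ce^{-\tau m}\}-o(1)\ge\mathcal D-o(1)$. So $\mathrm{DES}\to\mathcal D$.

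Next, let $(x,f,L)$ satisfy (4) and (5). The case $x=0$ is trivial, so let $x>0$. By (5), $f\le Le^{\tau x}$. Take $s_i=x/n$ and $P(d)=(1+o(1))f(\sum_id_i)$, with the factor chosen so that (1) holds for $S=N$. This is a one-group mechanism. Since $f$ is bounded, its loss is at most $L+o(1)$. Hence $\limsup\mathrm{OPT}\le\min\{\mathcal D,\mathcal S\}$.

In the remaining steps, we take an arbitrary sequence of mechanisms with losses $L_n\to L\le\mathcal D$. We pass to subsequences whenever needed.

**Step 2: A random attack.** Let $B$ consist of prover $1$ and all provers with $s_i>n^{-1/2}$. By (2), $|B|\le1+L_n\sqrt n=o(n)$. Put $R=N\setminus B$ and $a'=a-|B|$. We may assume that
$$\sum_{i\in R}s_i\to x,\qquad\sum_{i\in B}s_i\to y,\qquad\omega_n:=\prod_{i\in B}(1-s_i)\to\omega\ge1-y .$$

Let $T$ be the number of deliveries in $R$, and let $q_n(t)=\Pr(T=t)$. Then $T$ converges in law to $Z_x$. Put
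$$f_n(t)=\mathbb E\big[P(0_B,d_R)\mid T=t\big],$$
with $f_n(t)=0$ if $q_n(t)=0$.

Let the adversary silence $B$ and also corrupt a uniformly random set $A'\subseteq R$ of size $a'$. Given $T=t$, the probability that exactly $j$ of the deliverers lie in $A'$ is
$$H_n(j\mid t)=\binom{a'}j\binom h{t-j}\Big/\binom{a'+h}t .$$
For fixed $j$ and $t$, this tends to $\binom tj(1-\tau)^j\tau^{t-j}$.

Every choice of $d_{A'}$ costs at most $L_n$. Weight these inequalities by the probability of $d_{A'}$ under $s$, sum over all $d_{A'}$ with $j$ deliveries, and average over $A'$. This gives
$$W_n(j)+Cq_n(0)\,\mathbf 1\{j=0\}\ \le\ L_n\,r_n(j),\tag{8}$$
where
$$W_n(j)=\sum_tq_n(t)H_n(j\mid t)f_n(t),\qquad r_n(j)=\sum_tq_n(t)H_n(j\mid t).$$
Moreover, $r_n(j)\to r(j):=\Pr(Z_{(1-\tau)x}=j)$.

**Step 3: Passing to the limit.** The case $j=0$ of (8) gives $Ce^{-\tau x}\le L\le\mathcal D$. Hence
$$x\ge\mathcal D-1>0 .\tag{9}$$
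The case $j=t$ of (8) shows that $f_n(t)$ is bounded for each $t$. So we may assume that $f_n\to f$ pointwise, with $f(0)=0$.

No payment mass escapes to infinity. Indeed, for $t>t_0>j$ and large $n$,
$$H_n(j\mid t)\le\frac{(j+1)\,h}{(a'-j)(t_0-j)}\,H_n(j+1\mid t).$$
By (8) for $j+1$, the terms of $W_n(j)$ with $t>t_0$ therefore sum to $O(1/(t_0-j))$, uniformly in $n$. It follows that $W_n(j)\to r(j)\,\mathbb Ef(j+Z_{\tau x})$. Thus (8) shows that $(x,f,L)$ satisfies (5).

Since $W_n(j)\le L_nr_n(j)$ and the distributions $r_n$ converge to $r$, we may also sum over $j$. This gives
$$w_n:=L_n-\sum_tq_n(t)f_n(t)\ \longrightarrow\ w:=L-\mathbb Ef(Z_x).$$

**Step 4: The two cases.** Conditional on any $d_B\ne0$, the expected payment is at most $L_n$, because $|B|\le a$. Conditional on $d_B=0$, it equals $L_n-w_n$. By (1) with $S=N$,
$$\sum_is_i\le L_n-\omega_nw_n .\tag{10}$$
Put $\beta=L-x$. Then (10) gives $\beta\ge y+\omega w$, and (9) gives $\beta\le1$.

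If $w\le\beta$, then (4) holds, and so $L\ge\mathcal S$.

Suppose that $w>\beta$. Note that $w\ge0$ by (5). If $y<1$, then
$$\beta\ge y+(1-y)w>y+(1-y)\beta\ge\beta,$$
which is impossible. So $y\ge1$, and this forces
$$y=\beta=1,\qquad w>1,\qquad\omega=0.\tag{11}$$
In this case $L=x+1\ge\mathcal D$.

In both cases, $L\ge\min\{\mathcal D,\mathcal S\}$. Together with Step 1, this proves (i).

**Step 5: Exact optimality.** Let $\mathcal D<\mathcal S$, and suppose that $L_n<\mathrm{DES}$ for infinitely many $n$. Then $L\le\mathcal D<\mathcal S$, so (11) holds.

We claim that $s_1\to1$. If $s_1\le1-\zeta$ for some $\zeta\in(0,1)$ along a subsequence, concavity of $\ln(1-s)$ gives $1-s_i\ge\zeta^{s_i/(1-\zeta)}$ for all $i$. This would imply $\omega>0$, contrary to (11).

Since $s_1\to1$ and $y=1$, the product $\omega_n'=\prod_{i\in B\setminus\{1\}}(1-s_i)$ tends to $1$. Thus $\omega_n'w_n\ge1$ for large $n$. As $\omega_n=(1-s_1)\omega_n'$, inequality (10) yields $1+\sum_{i\ge2}s_i\le L_n$. Proposition 2(ii) then gives $\mathrm{DES}\le L_n$, a contradiction. This proves (ii). ∎

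**Proof of Proposition 5.** Averaging (5) over $j$ shows that
$$G(\xi):=\mathbb Ef(Z_\xi)\le L\qquad\text{for all }\xi\ge\tau x.\tag{12}$$
So (4) and (5) imply $L\ge\max\{x,Ce^{-\tau x}\}\ge x_0$.

For the upper bound, take $x=x_0$. The values $t$ with $\Pr(Z_x=t)>\Pr(Z_{\tau x}=t)$ form a set $\{t\ge t_0\}$ with $t_0\ge1$. Therefore
$$\Pr(Z_x<t_0)+\Pr(Z_{\tau x}\ge t_0)\le\sum_t\sqrt{\Pr(Z_x=t)\Pr(Z_{\tau x}=t)}=\eta .$$
Let $L=x_0/(1-\eta)$ and $f(t)=L\cdot\mathbf 1\{t\ge t_0\}$. Then (4) holds, and (5) is immediate for $j\ge1$. For $j=0$, the left-hand side of (5) is at most $L\eta+x_0=L$.

Finally, $\mathcal D-1<x_0$ by the definitions of $\mathcal D$ and $x_0$. The same definitions give
$$\tau\big(x_0-(\mathcal D-1)\big)=\ln(\mathcal D/x_0)\le1/x_0 .$$
These are the bounds on $\mathcal D$. ∎

**Proof of Proposition 6.** All limits are taken as $C\to\infty$, uniformly in $\tau\in[1/2,1)$. We have $\tau x_0\sim\ln C$ and $\mathcal D=x_0+1-o(1)$.

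(i) The hypothesis implies $\tau\to1$. Suppose that (4) and (5) hold with $L=\mathcal D+0.01$. From $x\le L$ and $Ce^{-\tau x}\le L$, we obtain
$$\mathcal D-1-o(1)\le x\le\mathcal D+0.01 .$$
Thus $x\sim L\sim\ln C$ and $Ce^{-\tau x}\ge\mathcal De^{-1.01}$. With $G$ as in (12), the case $j=0$ of (5) gives
$$G(\tau x)\le\big(1-e^{-1.01}+o(1)\big)L .$$

Now $e^\xi G(\xi)=\sum_tf(t)\xi^t/t!$ has non-negative coefficients. The Cauchy–Schwarz inequality, (4) and (12) yield
$$x^2\le G(x)^2\le e^{x(1-\tau)^2/\tau}\,G(\tau x)\,G(x/\tau)\le\big(e^{0.4}(1-e^{-1.01})+o(1)\big)L^2 .$$
Since $e^{0.4}(1-e^{-1.01})<0.95$, this contradicts $x\sim L$. Hence $\mathcal S\ge\mathcal D+0.01$.

(ii) We construct a prize that oscillates with the number of proofs. Put
$$x=x_0+\tfrac12,\qquad L=x+\tfrac25,\qquad m=(1-\tau)x,\qquad\kappa=\exp\big(-2\pi^2\tau x/m^2\big).$$
The hypothesis gives $m^2/x\ge50-o(1)$. In particular, $m\to\infty$ and $\kappa\ge e^{-\tau/2}$. Define
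$$U(j)=\kappa L\,\sin^4\Big(\frac{\pi(j-m)}{2m}\Big).$$

The function $U$ is a linear combination of exponentials $e^{\mathrm i\theta j}$ with $|\theta|\le2\pi/m$, and the absolute values of its coefficients sum to $\kappa L$. Replacing $j$ by $j+Z_{\tau x}$ and taking expectations multiplies $e^{\mathrm i\theta j}$ by $\exp\big(\tau x(e^{\mathrm i\theta}-1)\big)$. This factor has modulus at least $\exp(-\tau x\theta^2/2)\ge\kappa$.

Dividing each coefficient by its factor gives a real function $u$ with $|u|\le L$ and
$$\mathbb Eu(j+Z_{\tau x})=U(j)\qquad\text{for all }j\ge0.$$
Let $f(0)=0$ and $f(t)=L-u(t)\ge0$ for $t\ge1$. Then $\mathbb Ef(j+Z_{\tau x})\le L-U(j)$ for all $j$. Since $U\ge0$ and
$$Ce^{-\tau x}=x_0e^{-\tau/2}\le\kappa L=U(0),$$
condition (5) holds.

For (4), we use $|\sin z|\le|z|$ and $\mathbb E(Z_m-m)^4=3m^2+m$ to obtain
$$\mathbb EU(Z_m)\le L\Big(\frac{\pi}{2m}\Big)^4(3m^2+m)\le\frac{3\pi^4}{16\cdot50}+o(1)<0.37+o(1).$$
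The variable $Z_x$ is the sum of independent copies of $Z_m$ and $Z_{\tau x}$. Hence
$$\mathbb Ef(Z_x)\ge L-\mathbb EU(Z_m)-2Le^{-x}\ge x$$
for large $C$. Thus $\mathcal S\le L=x_0+0.9<\mathcal D$. ∎

**Proof of Proposition 7.** Put $L=64/25=2.56$.

**Step 1: The mechanism.** If the honest prover is one of the first four, the expected cost is the mean of a row of Table 1. If prover $5$ is honest, it is the mean of a column with weights $3/5$ and $2/5$. All four means equal $L$, so the loss is $L$.

The expected payment is $L-C\cdot\frac3{80}=2.4=\sum_is_i$. None of it is paid when prover $5$ delivers alone, so (1) holds for $N$ and for $\{1,2,3,4\}$. For $\{5\}$, the left-hand side of (1) is $\frac25L\ge\frac25$. Proposition 1 applies.

**Step 2: Mechanisms with a leader.** A designated mechanism with loss at most $L$ would need $C(1-\sigma)\le L$ and $1+4\sigma\le L$. These say that $\sigma\ge0.4$ and $\sigma\le0.39$. Hence $\mathrm{DES}>L$, and Proposition 2(ii) covers every mechanism with $s_1=1$.

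**Step 3: Symmetric mechanisms.** Suppose that a symmetric mechanism has loss at most $L$. By (3), all five provers have the same positive probability, say $\sigma$. Let $\mu$ be the law of $d$, and let $v_t$ be the average of $\mu(d)(L-K(d))$ over the outcomes with $t$ deliveries.

With one honest prover, each attack corresponds to an edge of the cube. Averaging over the edges between two adjacent levels gives $v_t+v_{t+1}\ge0$. Therefore
$$L-\mathbb EK=\sum_t\binom5tv_t=5(v_0+v_1)+10(v_2+v_3)+5(v_4+v_5)-4v_0-4v_5\ge-4v_0-4v_5 .$$
Here $v_0\le(L-C)(1-\sigma)^5$ and $v_5\le L\sigma^5$. Also $\mathbb EK\ge5\sigma+C(1-\sigma)^5$. Together with (2), this gives
$$L\ge\Phi_0(\sigma):=5\sigma+C(1-\sigma)^5$$
and
$$L\ge\Phi_1(\sigma):=5\sigma+(5C-4L)(1-\sigma)^5-4L\sigma^5 .$$

The function $\Phi_0$ is increasing on $[0.48,1]$, because $C\cdot0.52^4<1$. The function $\Phi_1$ is decreasing on $[0,1]$, because $5C-4L>4L>8$ and $\sigma^4+(1-\sigma)^4\ge1/8$. Finally,
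$$\Phi_0(0.48)=2.5622\ldots>L\qquad\text{and}\qquad\Phi_1(0.48)=2.5608\ldots>L .$$
So one of the two inequalities fails for every $\sigma$, a contradiction. ∎
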